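\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The dimension of $2$-generated axial algebras]{A short proof of the dimension bound for $2$-generated axial algebras of Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{axial algebras, Monster type, Miyamoto involutions}

\begin{document}

\begin{abstract}
Franchi, Mainardis and Shpectorov proved that, for $(\al,\bt)\neq(2,\frac12)$, two primitive axes of Monster type $(\al,\bt)$ generate an algebra of dimension at most $8$. We give a short, self-contained proof that needs no computer. We first show that a suitable subspace is the whole algebra as soon as it is invariant under multiplication by the two generators. This yields one spanning set for all $\al\neq4\bt$. We then treat the case $\al=4\bt$ by computing two products.
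\end{abstract}

\maketitle

\section{Introduction}

An axial algebra of Monster type $(\al,\bt)$ is a commutative non-associative algebra generated by idempotents, the \emph{axes}, whose adjoint maps have eigenvalues in $\{1,0,\al,\bt\}$ and whose eigenspaces multiply in the same pattern as in the Griess algebra. The notion goes back to Hall, Rehren and Shpectorov~\cite{HRS} and to Rehren~\cite{R}, following work of Miyamoto~\cite{Mi} and Sakuma~\cite{S} on vertex operator algebras. Accounts of the subject and of its open problems can be found in~\cite{MS,GS}.

The starting point of the theory is the study of the algebras generated by two axes. Their dimension has been bounded in three separate cases:
\begin{enumerate}
\item[-] $\al\notin\{2\bt,4\bt\}$, by Rehren~\cite[Theorem~3.7]{R}, with a second proof in~\cite{FMS};
\item[-] $\al=2\bt$, by Franchi, Mainardis and Shpectorov~\cite{FMS2};
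\item[-] $\al=4\bt$, by the same authors~\cite{FMS}, through a long series of relations obtained with a computer algebra system.
\end{enumerate}
The outcome is the following result~\cite[Theorem~1.1]{FMS}, of which we give a new proof.

\begin{theorem}\label{main}
Let $\F$ be a field with ${\rm char}\,\F\neq2$, and let $V$ be a commutative $\F$-algebra generated by two primitive axes of Monster type $(\al,\bt)$. If $(\al,\bt)\neq(2,\frac12)$, then $\dim V\leq8$.
\end{theorem}

Algebras of dimension $8$ appear in Yabe's list~\cite{Y}, while for $(\al,\bt)=(2,\frac12)$ there is an example of infinite dimension~\cite{HW,Y}.

We work in $V$ itself, with no universal algebra, and we assume no earlier result. In Section~\ref{axes} we draw two identities from the fusion law. In Section~\ref{two} we prove a closure criterion (Lemma~\ref{closure}), which makes it unnecessary to complete a multiplication table. In Section~\ref{not4} the first two cases above are settled together in a few lines. Section~\ref{is4} deals with $\al=4\bt$. There the main point is that, when $\bt\neq\frac12$, multiplying a linear relation among the axes by an axis forces the axes to repeat periodically.

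Several ingredients are taken from earlier work. The involutions $\tau$ and $\sigma$ are Miyamoto's~\cite{Mi}. The vectors $s_{i,n}$, and the idea of computing $s_{0,1}^2$ with respect to both generators, come from~\cite{S,IPSS,HRS,R}. Lemma~\ref{basic} is essentially~\cite[Lemma~3.1]{R}, and Lemma~\ref{identities} is a form of the resurrection principle~\cite[Lemma~1.7]{IPSS}. The special parameter values found in Lemma~\ref{values}, and the use of the product $s_{0,1}s_{0,2}$, occur in~\cite{FMS}. Linear relations among the axes are also multiplied by axes in~\cite{Y}, for algebras with an automorphism exchanging the generators. What we add is the closure criterion, the common spanning set for $\al\neq4\bt$, and the periodicity arguments of Section~\ref{is4}.

\section{Primitive axes of Monster type}\label{axes}

Throughout, ${\rm char}\,\F\neq2$, the scalars $1,0,\al,\bt\in\F$ are distinct, and $V$ is a commutative $\F$-algebra. Angle brackets denote linear span. A nonzero idempotent $e\in V$ is a \emph{primitive axis of Monster type} $(\al,\bt)$ if $V$ is the sum of the eigenspaces $V_1=\la e\ra$, $V_0$, $V_\al$, $V_\bt$ of $\ad_e\colon x\mapsto ex$, and each product $V_\mu V_\nu$ lies in the sum of the eigenspaces listed in the following table.
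$$
\begin{array}{|c||c|c|c|c|}
\hline
\star&1&0&\al&\bt\\ \hline\hline
1&1&&\al&\bt\\ \hline
0&&0&\al&\bt\\ \hline
\al&\al&\al&1,0&\bt\\ \hline
\bt&\bt&\bt&\bt&1,0,\al\\ \hline
\end{array}
$$

To shorten the formulas we rescale: from now on, an \emph{axis} is a vector $a=\bt^{-1}e$ with $e$ as above. Set
$$\om:=1/\bt,\qquad \eta:=\al/\bt .$$
Then $a^2=\om a$, and $\ad_a$ acts on $V_1,V_0,V_\al,V_\bt$ as the distinct scalars $\om,0,\eta,1$. The pair excluded in Theorem~\ref{main} is $(\eta,\om)=(4,2)$.

Denote by $\lambda_a(x)a$ and $\pi_a(x)$ the components of $x\in V$ in $V_1$ and in $V_\al$, and put $V_+:=V_1+V_0+V_\al$. The table shows that
\begin{enumerate}
\item[-] the linear map $\tau_a$ fixing $V_+$ pointwise and negating $V_\bt$ is an automorphism of $V$;
\item[-] the map $\sigma_a:=1-2\pi_a$ is an involutory automorphism of the subalgebra $V_+$.
\end{enumerate}
For every $x\in V$ we have
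\begin{equation}\label{ad}
ax=\om\lambda_a(x)a+\eta\pi_a(x)+\tfrac12(x-x^{\tau_a}).
\end{equation}
For two axes $a$ and $b$, define $a\circ b:=ab-a-b$. Since $\ad_a-1$ maps $V$ into $V_+$, this vector is fixed by $\tau_a$, and likewise by $\tau_b$. Observe that $a\circ a=(\om-2)a$.

\begin{lemma}\label{identities}
Let $a$ be an axis and $\pi:=\pi_a$. Suppose that $c,r,c',r'\in V_+$ satisfy $c+r=\eta\pi(c)$ and $c'+r'=\eta\pi(c')$, and set $M:=rc'+r'c$. Then
\begin{align}
\pi(M)&=(\eta-2)\pi(cc'),\label{I}\\
2rr'&=(\eta-2)M+2(\eta-1)cc'-\eta^2\pi(cc').\label{II}
\end{align}
\end{lemma}
\begin{proof}
Write $c=u+v$ with $u\in V_1+V_0$ and $v\in V_\al$, so that $r=-u+(\eta-1)v$. Decompose $c'$ and $r'$ in the same way, and put $w:=uv'+u'v$. Then
\begin{align*}
cc'&=uu'+w+vv',\\
M&=-2uu'+(\eta-2)w+2(\eta-1)vv',\\
rr'&=uu'-(\eta-1)w+(\eta-1)^2vv'.
\end{align*}
By the table, $\pi(uu')=\pi(vv')=0$ and $\pi(w)=w$. Both identities follow.
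\end{proof}

\section{Algebras generated by two axes}\label{two}

Let $V$ be generated by the axes $a_0$ and $a_1$. Set $D:=\la\tau_{a_0},\tau_{a_1}\ra\leq{\rm Aut}(V)$ and $\rho:=\tau_{a_0}\tau_{a_1}$. Define axes $a_i$, $i\in\Z$, by $a_{i+2}=a_i^\rho$, and let $A$ be their linear span. Writing $\tau_j,\pi_j$ for $\tau_{a_j},\pi_{a_j}$, we have $\tau_j\in D$ and $a_i^{\tau_j}=a_{2j-i}$. For $n\geq1$ put
$$s_{j,n}:=a_j\circ a_{j+n}.$$
As this vector is fixed by $\tau_j$, it equals $a_j\circ a_{j-n}=s_{j-n,n}$. Thus
\begin{equation}\label{period}
s_{j,n}\ \text{depends only on $n$ and on $j$ modulo $n$.}
\end{equation}
It follows that $D$ permutes $s_{0,3},s_{1,3},s_{2,3}$ transitively, and that it fixes
$$s:=s_{0,1},\qquad p:=s_{0,2},\qquad q:=s_{1,2}.$$

Every set $\{a_j,a_{j+1}\}$ is an image of $\{a_0,a_1\}$ under $D$. We may therefore shift the numbering of the axes, and a formula proved at $a_0$ has an analogue at each $a_j$, in which $p$ and $q$ are exchanged if $j$ is odd.

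We write $a:=a_0$ and $\pi:=\pi_0$, and for $n\geq1$ we set
\begin{gather*}
m_n:=\om\lambda_a(a_n)-1,\qquad g_n:=(\om-\eta)m_n-1,\\
b_n:=\tfrac12(a_n+a_{-n}),\qquad c_n:=b_n-m_na,\qquad v_n:=\pi(a_{\pm n})=\pi(b_n)=\pi(c_n).
\end{gather*}
The scalars defined in the same way at $a_1$ are denoted by $m_n'$ and $g_n'$. Since $\rho$ is an automorphism, the scalars at $a_j$ depend only on the parity of $j$. We omit the index in $m_1,g_1,m_1',g_1'$.

\begin{lemma}\label{basic}
For every $n\geq1$,
\begin{enumerate}
\item $ab_n=s_{0,n}+b_n+a$;
\item $\eta v_n=s_{0,n}+c_n$ and $\pi(s_{0,n})=(\eta-1)v_n$;
\item $as_{0,n}=(\eta-1)(s_{0,n}+b_n)+g_na$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $s_{0,n}=a\circ a_{\pm n}$. By~\eqref{ad} we also have $ab_n=(m_n+1)a+\eta v_n$. This gives the first equality in (2), and applying $\pi$ gives the second. Multiplying the first by $a$ and using (1), we get
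$$\eta(s_{0,n}+c_n)=as_{0,n}+s_{0,n}+b_n+(1-\om m_n)a,$$
which is (3).
\end{proof}

By part (2), Lemma~\ref{identities} applies to any two of the pairs $(c_n,s_{0,n})$.

\begin{lemma}\label{closure}
Let $Z$ be a subspace of $V$ fixed pointwise by $D$. If $U:=A+Z$ is invariant under $\pi_0$ and $\pi_1$, then $U=V$.
\end{lemma}
\begin{proof}
Let $U_0$ be the smallest subspace that contains $A$ and is invariant under $D$, $\pi_0$ and $\pi_1$. Then $A\leq U_0\leq A+Z$, so $U_0=A+(Z\cap U_0)$. Hence we may assume that $U=U_0$.

By~\eqref{ad}, $a_0U+a_1U\leq U$, and applying $D$ we get $AU\leq U$. So the $D$-invariant subspace
$$N:=\{x\in U\mid xU\leq U\}$$
contains $A$. Take $x\in N$ and $j\in\{0,1\}$, and put $y:=\frac12(x+x^{\tau_j})\in N$. The automorphism $\sigma:=\sigma_{a_j}$ of $V_+$ preserves $U\cap V_+$, which contains $y$ and $Z$. Therefore $\sigma(y)A\leq UA\leq U$ and, for $z\in Z$,
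$$\sigma(y)z=\sigma\bigl(y\,\sigma(z)\bigr)\in U.$$
Thus $\sigma(y)\in N$, whence $\pi_j(x)=\frac12(y-\sigma(y))\in N$. By minimality $N=U$. So $U$ is a subalgebra, and it contains $a_0$ and $a_1$.
\end{proof}

Next we apply Lemma~\ref{identities} with both pairs equal to $(c_1,s)$. Lemma~\ref{basic}(3), taken at $a_1$ and at $a_{-1}$, gives $sb_1=(\eta-1)(s+\frac12a+\frac12b_2)+g'b_1$. Moreover $b_1^2=\frac12q+(\frac\om2+1)b_1$ by the definition of $q$. Since $c_1=b_1-ma$, Lemma~\ref{basic} yields
\begin{align}
sc_1&=\tfrac{\eta-1}2b_2+(\eta-1)(1-m)s+\bigl(g'-(\eta-1)m\bigr)b_1+\bigl(\tfrac{\eta-1}2-mg\bigr)a,\label{sc}\\
c_1^2&=\tfrac12q-2ms+\bigl(\tfrac\om2+1-2m\bigr)b_1+(\om m^2-2m)a.\label{cc}
\end{align}

\begin{lemma}\label{square}
The subspace $Y:=\la a,b_1,s\ra$ is $\pi$-invariant and, modulo $Y$,
\begin{enumerate}
\item $\eta^2\pi(q)\equiv2(\eta-1)\bigl((\eta-2)b_2+q\bigr)-4s^2$;
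\item $(\eta-1)^2(\eta-4)b_2\equiv2(\eta-2)s^2+(\eta-1)\bigl(\eta p-(\eta-2)q\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The invariance follows from Lemma~\ref{basic}(2). Modulo $Y$ we have $M=2sc_1\equiv(\eta-1)b_2$ and $c_1^2\equiv\frac12q$, so~\eqref{II} gives (1). Similarly~\eqref{I} gives $(\eta-2)\pi(q)\equiv2(\eta-1)v_2$. As $\eta v_2\equiv p+b_2$, this means
$$(\eta-2)\eta^2\pi(q)\equiv2\eta(\eta-1)(p+b_2).$$
Substituting (1) and using $(\eta-2)^2-\eta=(\eta-1)(\eta-4)$, we obtain (2).
\end{proof}

For the rest of the paper, set
$$Z:=\la s,p,q,s^2\ra,\qquad U:=A+Z.$$

\begin{proposition}\label{criterion}
We have $V=U$ under either of the following hypotheses:
\begin{enumerate}
\item $U=\la a_{-1},a_0,a_1,a_2\ra+Z$;
\item $s_{0,3}\in U$ and $A=\la a_{-3},\dots,a_3\ra=\la a_{-2},\dots,a_4\ra$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{basic}(2), $U$ contains $v_1$, $v_2$, $\pi(s)$ and $\pi(p)$. By Lemma~\ref{square}(1) it contains $\pi(q)$, and applying $\pi$ to that congruence shows that it contains $\pi(s^2)$. The same holds at $a_1$. So, for $j\in\{0,1\}$, the map $\pi_j$ sends into $U$ both $Z$ and the axes $a_i$ with $|i-j|\leq2$. If $s_{0,3}\in U$, then also $s_{1,3}\in U$, and Lemma~\ref{basic}(2) extends this to $|i-j|=3$. In either case $U$ is invariant under $\pi_0$ and $\pi_1$, and Lemma~\ref{closure} applies.
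\end{proof}

\section{The case $\al\neq4\bt$}\label{not4}

\begin{theorem}\label{thmnot4}
If $\al\neq4\bt$, then $V=\la a_{-1},a_0,a_1,a_2,s,p,q,s^2\ra$.
\end{theorem}
\begin{proof}
Call this span $W$. Since $\eta\notin\{1,4\}$, Lemma~\ref{square}(2) gives $a_{-2}\in W$, and its analogue at $a_1$ gives $a_3\in W$. Hence $W$ is invariant under $\tau_0$ and $\tau_1$, and so contains $A$. Thus $W=U$, and Proposition~\ref{criterion}(1) applies.
\end{proof}

\section{The case $\al=4\bt$}\label{is4}

In this section $\eta=4$ and $\om\neq2$. As $\eta\neq1$, the characteristic is not $3$. Lemma~\ref{square}(2) now shows that
$$U=A+\la s,p,q\ra.$$
By the definition of $\circ$, for every $j\in\Z$ and all finite sums,
\begin{equation}\label{multiply}
\text{if }\ \sum_i\gamma_ia_i=0\ \text{ and }\ \sum_i\gamma_i=0,\quad\text{then }\ \sum_i\gamma_i\,(a_j\circ a_i)=0.
\end{equation}
We distinguish two cases, according to whether the following condition holds:
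\begin{itemize}
\item[$(*)$] for some $j\in\Z$ and some $(\mu,\nu)\in\F^2\setminus\{(0,0)\}$, the group $D$ fixes the vector $\mu a_j+\nu(a_{j-1}+a_{j+1})$.
\end{itemize}

\begin{lemma}\label{small}
If $(*)$ holds, then $\dim V\leq8$.
\end{lemma}
\begin{proof}
After shifting the numbering, we may assume that, for some $\gamma\in\F$,
\begin{equation}\label{short}
a_4-a_0=\gamma(a_3-a_1).
\end{equation}
Indeed, if $\nu\neq0$, we arrange that $j=3$ and subtract from the fixed vector its image under $\tau_2$. If $\nu=0$, we arrange that $j=0$, and then $a_4=a_0$.

Applying~\eqref{multiply} to~\eqref{short} with the axis $a_3$, we get
$$s-s_{0,3}=\gamma\bigl((\om-2)a_3-q\bigr).$$
In particular $s_{0,3}\in U$. If $\gamma\neq0$, then $a_{-3}=a_3$, because $\tau_0$ fixes $s$, $s_{0,3}$ and $q$. If $\gamma=0$, then $s_{0,3}=s$, that is, $a_0(a_3-a_1)=a_3-a_1$. Hence $\tau_0$ negates $a_3-a_1$, and $a_{-3}=a_{-1}+a_1-a_3$.

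In both cases $W:=\la a_{-1},\dots,a_3\ra$ contains $a_{-3}$. It contains $a_{-2}$ too, by the image of~\eqref{short} under $\rho^{-1}$. So $W$ is invariant under $\tau_0$ and $\tau_1$, whence $W=A$. By Proposition~\ref{criterion}(2), $V=W+\la s,p,q\ra$.
\end{proof}

\begin{lemma}\label{values}
If $(*)$ fails, then $p=q$, $\om=12$ and $m=m'=m_2=m_2'=-\frac14$.
\end{lemma}
\begin{proof}
Put $\theta:=9+g'-12m$. By~\eqref{I}, \eqref{sc} and Lemma~\ref{basic}(2),
\begin{equation}\label{picc}
\pi(c_1^2)=\pi(sc_1)=\tfrac32v_2+\theta v_1.
\end{equation}
Hence~\eqref{II} reads $s^2=2sc_1+3c_1^2-3(p+c_2)-2\theta(s+c_1)$. Substituting~\eqref{sc} and~\eqref{cc}, we find
\begin{equation}\label{ss}
s^2=\tfrac32q-3p+(12m-12-2g')s+\nu b_1+\mu a,
\end{equation}
where
$$\nu=\tfrac32(8m+\om-10),\qquad \mu=3\bigl(1+m_2+4m+(\om-8)m^2\bigr)+2m(g'-g).$$
Since $D$ fixes $s^2$, $s$, $p$ and $q$, it fixes $\nu b_1+\mu a$. As $(*)$ fails, $\mu=\nu=0$, and the same is true at $a_1$. Therefore
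$$m=m'=\tfrac18(10-\om),\qquad g=g'.$$
Comparing~\eqref{ss} with its analogue at $a_1$, we obtain $\frac32q-3p=\frac32p-3q$, so $p=q$.

Now $\pi(q)=3v_2$, so~\eqref{cc} gives $\pi(c_1^2)=\frac32v_2+(\frac\om2+1-8m)v_1$. Here $v_1\neq0$, since otherwise $c_1=-s$ would be fixed by $D$. By~\eqref{picc},
$$0=\theta-\tfrac\om2-1+8m=7-\tfrac\om2+(\om-8)m=-\tfrac18(\om-2)(\om-12).$$
Thus $\om=12$ and $m=-\frac14$. Finally $\mu=0$ gives $m_2=-\frac14$, and likewise $m_2'=-\frac14$.
\end{proof}

Suppose that $(*)$ fails. Then $10=\om-2\neq0$, so $2$, $3$ and $5$ are invertible in $\F$. Let $h_j:=\frac45(1-m_3)$ for even $j$ and $h_j:=\frac45(1-m_3')$ for odd $j$, and set
$$f_j:=a_{j-2}+a_{j-1}+h_ja_j+a_{j+1}+a_{j+2}.$$

\begin{lemma}\label{three}
If $(*)$ fails, then
\begin{enumerate}
\item the vector $s_{j,3}+f_j$ does not depend on $j$;
\item $s_{j,3}+4p+(4+h_{j+1})s\in A$ for every $j$.
\end{enumerate}
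\end{lemma}
\begin{proof}
By Lemmas~\ref{values} and~\ref{basic}(3), for all $i$,
$$a_is=3s+\tfrac32(a_{i-1}+a_{i+1})-3a_i,\qquad a_ip=3p+\tfrac32(a_{i-2}+a_{i+2})-3a_i.$$
Moreover $c_1=b_1+\frac14a$ and $c_2=b_2+\frac14a$. With $d:=\frac12(s_{1,3}+s_{2,3})$ we have $b_1b_2=\frac12(s+d)+b_1+b_2$. It follows that
\begin{align*}
c_1c_2&=\tfrac12d+\tfrac34s+\tfrac14p+\tfrac54(b_2+b_1+a),\\
M:=sc_2+pc_1&=\tfrac{15}4(s+p)+3b_3-\tfrac94b_2+\tfrac34b_1-\tfrac32a,\\
\pi(M)&=3v_3+9v_2+12v_1.
\end{align*}
By~\eqref{I} and~\eqref{II}, $sp=M+3c_1c_2-4\pi(M)$. Using $4v_n=s_{0,n}+c_n$, we get
\begin{align*}
sp&=\tfrac32d-3s_{0,3}-6s-\tfrac92p-\tfrac{15}2(b_2+b_1)+3(m_3-1)a\\
&=\tfrac34(s_{0,3}+s_{1,3}+s_{2,3})-6s-\tfrac92p-\tfrac{15}4(s_{0,3}+f_0).
\end{align*}
The same computation at $a_j$ gives the same equation with $s_{j,3}+f_j$ in place of $s_{0,3}+f_0$. This proves (1).

Identity~\eqref{I} reads $3v_3+9v_2+12v_1=\pi(d)+4v_2+7v_1$. Since $\pi(s_{0,3})=3v_3$, we obtain $\pi(d-s_{0,3})=5v_2+5v_1$. On the other hand, (1) gives
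$$d-s_{0,3}=f_0-\tfrac12(f_1+f_{-1})=-b_3+b_2+(1-h_1)b_1+(h_0-1)a.$$
Hence $v_3+4v_2+(4+h_1)v_1=0$. As $4v_n\in s_{0,n}+A$, this is (2) for $j=0$, and the general case follows by shifting.
\end{proof}

\begin{theorem}\label{thm4}
If $\al=4\bt$ and $\bt\neq\frac12$, then $\dim V\leq8$.
\end{theorem}
\begin{proof}
By Lemma~\ref{small} we may assume that $(*)$ fails. By~\eqref{period} and Lemma~\ref{three}(1) we have $f_i=f_{i+3}$ for all $i$, that is,
\begin{equation}\label{long}
a_{i-2}+a_{i-1}+h_ia_i-h_{i+1}a_{i+3}-a_{i+4}-a_{i+5}=0.
\end{equation}
So any seven consecutive axes span $A$. Also $s_{0,3}\in U$ by Lemma~\ref{three}(2). Proposition~\ref{criterion}(2) now gives
$$V=A+\la s,p\ra,\qquad \dim A\leq7.$$
By Lemma~\ref{three}(1), $s_{0,3}-s_{1,3}\in A$, so Lemma~\ref{three}(2) yields $(h_0-h_1)s\in A$. If $h_0\neq h_1$, then $V=A+\la p\ra$ and we are done. Assume then that $h_0=h_1=:h$. It suffices to show that the sequence $(a_j)$ has period $5$ or $6$, for then $\dim A\leq6$.

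Apply~\eqref{multiply} to~\eqref{long} with the axis $a_j$, for $i=j-1$, $j$ and $j+1$ in turn. Since $a_j\circ a_j=10a_j$, we obtain
\begin{align*}
s_{j,4}&=hs+(1-h)p,\\
s_{j,5}&=s+p-s_{j,4}+h(10a_j-s_{j,3}),\\
s_{j,6}&=(1+h)s-hs_{j,4}+10a_j-s_{j,5}.
\end{align*}
Consequently neither of the vectors
$$h(10a_j-s_{j,3})-s_{j,5}\qquad\text{and}\qquad 10(1-h)a_j+hs_{j,3}-s_{j,6}$$
depends on $j$. If $h\neq1$, the second vector and~\eqref{period} give $a_{j+6}=a_j$. If $h=1$, the first vector, together with~\eqref{period} and Lemma~\ref{three}(1), gives
$$10(a_{j+5}-a_j)=s_{j+5,3}-s_{j,3}=f_j-f_{j+5}=f_{j+3}-f_{j+2}=a_{j+5}-a_j.$$
Since $9\neq0$, it follows that $a_{j+5}=a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{thmnot4} if $\al\neq4\bt$, and Theorem~\ref{thm4} otherwise.
\end{proof}

\begin{remark}
We used only the primitivity of the generators and the fact that the maps $\tau$ and $\sigma$ are automorphisms. So Theorem~\ref{main} remains true if the entry $0\star0$ of the fusion law is enlarged to $\{1,0\}$.
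\end{remark}

\begin{remark}
In the arXiv version of~\cite{FMS}, the argument for $\bt=\frac1{12}$ ends with a relation of the form $a_{-3}+a_{-2}-a_2-a_3\in\la a_1-a_{-1}\ra$. This relation appears to fail in the algebra ${\rm VI}_2(\frac13,\frac1{12})$ of~\cite{Y} over $\Q$, which falls under that case: there $a_{-3}=a_3$, while $a_{-2},\dots,a_3$ are linearly independent. The periodicity argument in Theorem~\ref{thm4} takes the place of that step.
\end{remark}

\end{document}
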